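\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
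\numberwithin{equation}{section}

\begin{document}

\title[Spectral zeros and matrix covariance extension]
{Spectral zeros and matrix covariance extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational extensions of bounded degree of a scalar covariance
sequence are parameterized by their spectral zeros. It is shown that
such a parameterization exists for all real $m\times m$ covariance
sequences with $n$ lags if and only if $m=1$ or $n=1$. For one lag an
explicit real analytic parameterization is obtained from the largest
solution of a linear matrix inequality. For $m,n\geq2$ an extension of
full McMillan degree is constructed at which a simple spectral zero is
not a coordinate in any topological chart. This excludes every
continuous parameterization by spectral zeros, however the zero
directions and normalizations are chosen. For two lags the obstruction
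occurs on an open set of data.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{sec:intro}

We study the matrix version of Kalman's rational covariance extension
problem \cite{K82}. For scalar data the problem was solved by Georgiou
\cite{G83,G87} and by Byrnes, Lindquist, Gusev and Matveev
\cite{BLGM95}: the spectral zeros of an extension can be chosen freely,
and they determine it. The search for a matrix counterpart goes back to
\cite{G83} and has led to partial results only; see \cite{CL22} and the
concluding remarks of \cite{Z19}. Here we determine exactly when a
counterpart exists.

We begin with the setting. Fix integers $m,n\geq1$. A \emph{data set} is
a sequence $c=(c_1,\ldots,c_n)$ of real $m\times m$ matrices such that
the block Toeplitz matrix $[c_{i-j}]_{i,j=0}^n$ is positive definite,
where $c_{-k}=c_k^\top$ and $c_0=I$. (The last normalization can always
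be achieved by a congruence.) Put
\[
f(z)=\tfrac12 I+c_1z+\cdots+c_nz^n .
\]
If $P$ is a matrix polynomial with $m$ columns and of degree at most
$n$, then $\widehat P$ denotes the polynomial obtained from $Pf$ by
deleting the powers above $n$. We write $P^\sim(z)=P(1/z)^\top$.

Let $\sS$ be the set of real $m\times m$ polynomials $A$ of degree at
most $n$ such that $A(0)=I$ and $\det A(z)\neq0$ for $|z|\leq1$. A
\emph{model} for $c$ is a polynomial $A\in\sS$ for which
\begin{equation}\label{Psi}
\Psi_A=\widehat AA^\sim+A\widehat A^\sim
\end{equation}
is positive definite on the unit circle $\BT$. The set of models is
denoted by $\sP(c)$. Both $\sS$ and $\sP(c)$ are open subsets of an
affine space of dimension $nm^2$. A model defines the rational extension
$f_A=A^{-1}\widehat A$ of $f$, of McMillan degree at most $nm$, and the
spectral density
\[
\Phi_A=f_A+f_A^\sim=A^{-1}\Psi_A(A^\sim)^{-1}.
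\]
These are precisely the positive definite densities of
autoregressive moving average type, of order $(n,n)$, that match the
data (Lemma \ref{lem:arma}).

For each model there is a unique factorization
\begin{equation}\label{factor}
\Psi_A=\sigma_A\Omega_A\sigma_A^\sim,\qquad \sigma_A\in\sS,\quad\Omega_A>0 .
\end{equation}
The \emph{spectral zeros} of $A$ are the $nm$ roots of
$z^{nm}\det\sigma_A(1/z)$. By a \emph{parameterization by spectral
zeros} we mean a continuous bijection $\Theta$ from $\sS$ onto $\sP(c)$
such that
\begin{equation}\label{iso}
\det\sigma_{A}=\det\sigma\quad\mbox{whenever }A=\Theta(\sigma).
\end{equation}
For $m=1$ this says that $\sigma_A=\sigma$. For $m>1$ it asks only that
the parameter $\sigma$ prescribe the location of the zeros. The way in
which $\sigma$ encodes null vectors or Jordan chains is left free, and it
may depend on $c$. Our main result is the following.

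\begin{theorem}\label{main}
A parameterization by spectral zeros exists for every data set of size
$m$ with $n$ lags if and only if $m=1$ or $n=1$.
\end{theorem}

The case $m=1$ is the theorem of \cite{BLGM95}, which says that
$A\mapsto\sigma_A$ is then a diffeomorphism from $\sP(c)$ onto $\sS$. The
other cases are covered by the next two theorems, which contain more
precise information. When $n=1$, a data set is a matrix $\Gamma=c_1$ with
$\|\Gamma\|<1$, and $\sS$ consists of the polynomials $I-Zz$ with $Z$
stable.

\begin{theorem}\label{thm:one}
Let $n=1$, let $c_1=\Gamma$, and put $D=I-\Gamma\Gamma^\top$. For every
stable matrix $Z$ the equation
\begin{equation}\label{ric}
VDV=V+Z(V-I)Z^\top
\end{equation}
has exactly one symmetric solution $V\geq I$. It is the largest symmetric
solution of the linear matrix inequality
\begin{equation}\label{lmi}
\begin{bmatrix}V+Z(V-I)Z^\top&V\\ V&D^{-1}\end{bmatrix}\geq0,
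\end{equation}
and it is a real analytic function of $(\Gamma,Z)$. The map
\begin{equation}\label{Theta}
\Theta:\ I-Zz\ \longmapsto\ A(z)=I-(\Gamma+V^{-1}Z)z
\end{equation}
is a real analytic diffeomorphism from $\sS$ onto $\sP(c)$, and
\begin{equation}\label{conj}
\sigma_A(z)=V^{-1}(I-Zz)V,\qquad \Omega_A=V^{-1}.
\end{equation}
\end{theorem}

Thus every model with one lag is found from its parameter by maximizing
the trace of $V$ subject to \eqref{lmi}. Formula \eqref{conj} shows that
the whole Jordan structure is preserved, and we get the following
corollary.

\begin{corollary}
Let $n=1$ and let $\mathcal O$ be a similarity class of stable matrices.
For every data set, $\Theta$ maps $\{I-Zz\mid Z\in\mathcal O\}$
diffeomorphically onto the set of models $A$ with $\sigma_A(z)=I-\Sigma z$
for some $\Sigma\in\mathcal O$.
\end{corollary}

For the negative half we need one more notion. A continuous real function
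on an open subset of $\BR^d$ is a \emph{local coordinate} at a point if it
is the first component of a homeomorphism from an open neighborhood of
that point onto an open subset of $\BR^d$. Note that a simple real
spectral zero $\zeta\neq0$ of a model $A$ continues to a real analytic
function $\zeta(\cdot)$ on a neighborhood of $A$.

\begin{theorem}\label{thm:two}
Let $m,n\geq2$. There are data sets $c=(c_1,0,\ldots,0)$, with $\|c_1\|$
arbitrarily small, that have a model $A$ with the following properties:
\begin{itemize}
\item[(i)] $f_A$ has McMillan degree $nm$, and the map $A'\mapsto f_{A'}$
is one to one near $A$;
\item[(ii)] $A$ has a simple real spectral zero $\zeta\neq0$ such that
$\zeta(\cdot)$ has a critical point at $A$ and is not a local coordinate
at $A$;
\item[(iii)] there is no continuous injective map $\kappa$ from a
neighborhood of $A$ into $\sS$ such that
$\det\kappa(A')=\det\sigma_{A'}$ for all $A'$.
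\end{itemize}
If $n=2$, then every data set sufficiently close to $c$ also has a model
with these properties.
\end{theorem}

Property (ii) makes no reference to $\sS$. It therefore rules out any
other parameter manifold on which a simple zero is a local coordinate. By
(i) the obstruction is not caused by pole-zero cancellation, and since it
involves one simple zero, it is not caused by Jordan blocks either. For
white noise, $c=(0,\ldots,0)$, we have $\Psi_A=AA^\sim$, and the identity
map is a parameterization by spectral zeros. The theorem shows that this
can be destroyed by an arbitrarily small change of the data.

Let us compare these results with earlier work. In the scalar case the
extension with given zeros is the solution of a convex problem
\cite{BGL98}. Blomqvist, Lindquist and Nagamune \cite{BLN03} extended this
to matrix data when the numerator is a scalar polynomial, which describes
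an $n$-parameter subfamily of the $nm^2$-dimensional set $\sP(c)$. For
matrix numerators two forms of the density have been studied. The first is
$A^{-1}\Psi(A^\sim)^{-1}$ with $\Psi$ prescribed. Existence of a solution
was proved in \cite{G83} and, for general priors, by Zhu and Baggio
\cite{ZB19}, following \cite{FPZ10}. Uniqueness is left open in
\cite{ZB19} and in the related Riccati approach of Cui and Lindquist
\cite{CL22}. The second form is $\sigma Q^{-1}\sigma^\sim$ with $\sigma$
prescribed. It was proposed by Georgiou \cite{G06}, and Takyar and
Georgiou \cite{TG10} used it to assign the Jordan structure of the zeros.
Zhu \cite{Z19} showed by a numerical example with $m=2$ and $n=1$ that
uniqueness fails for this second form. Each of these papers fixes one rule
for attaching a matrix parameter to the zeros, and the failure of one rule
says nothing about the others. Indeed, Theorem \ref{thm:one} gives a rule
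that works in the dimensions of Zhu's example. Theorem \ref{thm:two} shows
that for $m,n\geq2$ no rule works for all data.

Two different arguments are used. With $P=I-V^{-1}$ and
$\Sigma=V^{-1}ZV$, equation \eqref{ric} becomes
$P=\Sigma(P-P^2)\Sigma^\top+\Gamma\Gamma^\top$, which is the one-lag case
of the covariance extension equation of \cite{BL97,CL22}. The new point is
to prescribe $Z$ in place of $\Sigma$. This makes the equation convex, so
that order arguments known for the Riccati equations of stochastic control
\cite{W68,DH01} apply. For Theorem \ref{thm:two} we view $\Psi_A(\zeta)$ as
the Gram matrix of the rows of $A$ with respect to a nonsymmetric bilinear
form. Under a few side conditions, the Gram determinant is a quadratic
form in suitable coordinates when one row lies in the radical of the
symmetric part. With two or more lags there is enough room to build a
model around such a row.

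There are six further sections. Section \ref{sec:models} collects standard
facts about models. Equation \eqref{ric} is solved in Section
\ref{sec:ric}, and Theorem \ref{thm:one} is proved in Section
\ref{sec:one}. Section \ref{sec:gram} contains the normal form for Gram
determinants and the resulting obstruction. Section \ref{sec:two}
constructs the model of Theorem \ref{thm:two} and completes the proof of
Theorem \ref{main}. Perturbations of the data are treated in Section
\ref{sec:pert}.

Some conventions remain to be fixed. Matrices and polynomials are real
unless the contrary is stated. A matrix is \emph{stable} if its spectral
radius is less than one. Inequalities between symmetric matrices refer to
the positive semidefinite order, and a linear map on symmetric matrices is
\emph{positive} if it preserves this order. The coefficient of $z^k$ in a
matrix or row polynomial $P$ is written $P_k$, and $e_1,\ldots,e_m$ are the
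standard \emph{row} vectors. If $\tau$ is a bilinear form and $\bp$, $\bq$
are tuples of vectors, then $\tau(\bp,\bq)$ is the matrix of the values of
$\tau$ on their members. Tuples are regarded as columns, so a row of
scalars times a tuple is a linear combination.

\section{Models and spectral zeros}\label{sec:models}

The facts in this section are standard. We use the matrix Fej\'er--Riesz
theorem \cite[Section 6.6]{RR85} in the following form. A real Laurent
polynomial $\Psi=\Psi^\sim$ of degree at most $n$ that is positive definite
on $\BT$ equals $\sigma\Omega\sigma^\sim$ for exactly one $\sigma\in\sS$ and
one constant matrix $\Omega>0$. This gives \eqref{factor}, and hence
\begin{equation}\label{det}
\det\Psi_A(z)=\det\Omega_A\,\det\sigma_A(z)\,\det\sigma_A(1/z).
\end{equation}
So the nonzero spectral zeros of $A$ are the zeros of $\det\Psi_A$ in
$0<|z|<1$, with the same multiplicities.

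\begin{lemma}\label{lem:arma}
Let $A\in\sS$, and let $\Psi=\Psi^\sim$ be a Laurent polynomial of degree at
most $n$ that is positive definite on $\BT$. The Fourier coefficients of
$\Phi=A^{-1}\Psi(A^\sim)^{-1}$ with indices $0,\ldots,n$ are
$c_0,\ldots,c_n$ if and only if $\Psi=\Psi_A$.
\end{lemma}

\bpr Since $f_A=f+O(z^{n+1})$, the density $\Phi_A$ has the required
coefficients. Conversely, write $\Phi=h+h^\sim$, where $h$ is analytic on
the closed disk and $h=f+O(z^{n+1})$. The function
$Ah=\Psi(A^\sim)^{-1}-Ah^\sim$ contains no powers above $n$. Hence
$Ah=\widehat A$, and $\Psi=A(h+h^\sim)A^\sim=\Psi_A$. \epr

We call a model $A$ \emph{minimal} if $[\,A(z)\ \ \widehat A(z)\,]$ has rank
$m$ for every $z\in\BC$, and $[\,A_n\ \ \widehat A_n\,]$ has rank $m$ too.
This is a rank condition on the Riemann sphere, which is compact, so it is
preserved by small changes of $A$ and $c$.

\begin{lemma}\label{lem:min}
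If $A$ is minimal, then $f_A$ has McMillan degree $nm$, and $A$ is the only
model with this extension.
\end{lemma}

\bpr The polynomials $z^nA(1/z)$ and $z^n\widehat A(1/z)$ form a left coprime
fraction for the proper function $f_A(1/z)$. The denominator is monic of
degree $n$, so the McMillan degree is $nm$. Any other left denominator is a
left multiple of this one \cite[Section 6.5]{Ka80}. If it is also monic of
degree $n$, the two are equal. \epr

It is often simpler to drop the condition $A(0)=I$. The polynomials $MA$, with
$M$ an invertible matrix and $A\in\sP(c)$, will be called \emph{unnormalized
models}. They form an open subset of the space of all $m\times m$ polynomials
of degree at most $n$, diffeomorphic to $GL_m(\BR)\times\sP(c)$. Formula
\eqref{Psi} gives $\Psi_{MA}=M\Psi_AM^\top$. Spectral zeros and minimality do
not depend on $M$.

\section{A Riccati equation}\label{sec:ric}

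In this section $\|\Gamma\|<1$, $D=I-\Gamma\Gamma^\top$, and $Z$ is stable. For
symmetric $X$ put
\[
\sR(X)=XDX-X-Z(X-I)Z^\top .
\]
Equation \eqref{ric} reads $\sR(V)=0$. By a Schur complement argument,
\eqref{lmi} is equivalent to $\sR(V)\leq0$.

\begin{proposition}\label{prop:ric}
There is exactly one symmetric $V\geq I$ with $\sR(V)=0$. Every symmetric $X$
with $\sR(X)\leq0$ satisfies $X\leq V$. Moreover, $V$ is a real analytic
function of $(\Gamma,Z)$.
\end{proposition}

The proof rests on a lemma about the derivative of $\sR$.

\begin{lemma}\label{lem:pos}
Assume that $V\geq I$ and $\sR(V)=0$. Then the map
\[
\sJ(X)=VDX+XDV-X-ZXZ^\top
\]
is invertible on the symmetric matrices, and its inverse is positive.
\end{lemma}

\bpr We first find $X_0>0$ with $\sJ(X_0)>0$. Put $U=V-I\geq0$. The equation
gives $U+ZUZ^\top=VDV-I$, and therefore
\[
\sJ(U)=VDV-VD-DV+I=UDU+\Gamma\Gamma^\top\geq0 .
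\]
Let $x$ be a column vector in the kernel of $\sJ(U)$. Then $Ux=0$ and
$\Gamma^\top x=0$, so $DVx=x$. Let $Y>0$ be the solution of $Y-ZYZ^\top=I$.
Then
\[
x^\top\sJ(Y)x=x^\top(Y-ZYZ^\top)x=\|x\|^2 .
\]
Thus $\sJ(Y)$ is positive definite on the kernel of $\sJ(U)$. It follows that
$X_0=U+tY$ has the two required properties for small $t>0$.

The rest is Schneider's argument \cite{S65}. The matrix $VD$ has positive
eigenvalues. Hence $\sL(X)=VDX+XDV$ has the inverse
\[
\sL^{-1}(X)=\int_0^\infty e^{-tVD}Xe^{-tDV}\,dt,
\]
which is positive and preserves positive definiteness. The map
$\sK(X)=\sL^{-1}(X+ZXZ^\top)$ is positive as well, and
$X_0-\sK(X_0)=\sL^{-1}\sJ(X_0)>0$. So $\sK(X_0)\leq\theta X_0$ for some
$0<\theta<1$. Every symmetric matrix lies between two multiples of $X_0$, and
hence $\|\sK^j\|=O(\theta^j)$. Therefore
$\sJ^{-1}=\sum_{j\geq0}\sK^j\sL^{-1}$ exists and is positive. \epr

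\noindent\textbf{Proof of Proposition \ref{prop:ric}.} For $X\geq I$ define
\[
\sT(X)=D^{-1/2}\Big(D^{1/2}\big(X+Z(X-I)Z^\top\big)D^{1/2}\Big)^{1/2}D^{-1/2}.
\]
Then $\sT(X)D\sT(X)=X+Z(X-I)Z^\top$, so fixed points of $\sT$ solve
\eqref{ric}. The square root is operator monotone, and hence $\sT$ preserves the
order. With $\lambda=(1+\|Z\|^2)\|D^{-1}\|$ we have
\[
\sT(I)=D^{-1/2}\geq I,\qquad
\sT(\lambda I)\leq\big(\lambda(1+\|Z\|^2)\big)^{1/2}D^{-1/2}\leq\lambda I .
\]
Thus the iterates $\sT^j(I)$ increase to a solution $V$ with
$I\leq V\leq\lambda I$.

Now let $V\geq I$ be any solution, and let $\sR(X)\leq0$. From
\[
\sR(X)=\sJ(X-V)+(X-V)D(X-V)
\]
we get $\sJ(X-V)\leq0$. Lemma \ref{lem:pos} yields $X\leq V$. In particular, two
solutions that are both at least $I$ dominate each other, and so they coincide.

The bound $V\leq\lambda I$ is locally uniform in $(\Gamma,Z)$. Together with
uniqueness it shows that $V$ is continuous in $(\Gamma,Z)$. Since $\sJ$ is
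invertible, the implicit function theorem shows that $V$ is real analytic. \epr

\section{The parameterization for one lag}\label{sec:one}

Let $n=1$. Write $A(z)=I-Fz$ and $N=F-\Gamma$. Then
$\widehat A(z)=\frac12I+(\Gamma-\frac12F)z$, and \eqref{Psi} gives
\[
\Psi_A(z)=D+NN^\top-Nz-N^\top z^{-1}.
\]
Hence, for $\Omega>0$ and $\sigma(z)=I-\Sigma z$, the identity
$\Psi_A=\sigma\Omega\sigma^\sim$ is equivalent to
\begin{equation}\label{pair}
N=\Sigma\Omega,\qquad \Omega+\Sigma\Omega\Sigma^\top=D+NN^\top .
\end{equation}
Substitute $V=\Omega^{-1}$ and $Z=V\Sigma V^{-1}$, and multiply the second
equation on both sides by $V$. This shows that \eqref{pair} is equivalent to
\begin{equation}\label{pair2}
N=V^{-1}Z,\qquad \sR(V)=0 .
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:one}.} The statements about
$V$ are contained in Proposition \ref{prop:ric}. We treat the map $\Theta$ in
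three parts.

\smallskip\noindent\textbf{Part 1.} Let $Z$ be stable, and define $A$ by
\eqref{Theta}. Put $\Omega=V^{-1}$ and $\Sigma=V^{-1}ZV$. Then \eqref{pair2}
holds, hence so does \eqref{pair}. As $\Sigma$ is stable, $\Psi_A$ is positive
definite on $\BT$. To see that $F$ is stable, put $P=I-\Omega\geq0$. By
\eqref{pair},
\begin{align*}
FPF^\top+(F-\Sigma)\Omega(F-\Sigma)^\top
&=FF^\top-FN^\top-NF^\top+\Sigma\Omega\Sigma^\top\\
&=\Gamma\Gamma^\top+D-\Omega=P .
\end{align*}
Suppose $xF=\lambda x$ for a nonzero complex row $x$, with $|\lambda|\geq1$. Then
\[
\|x(F-\Sigma)\Omega^{1/2}\|^2=(1-|\lambda|^2)\,xPx^*\leq0 .
\]
So $x\Sigma=\lambda x$, which contradicts the stability of $\Sigma$. Thus
$A\in\sP(c)$. The uniqueness of \eqref{factor} gives \eqref{conj}, and also
\begin{equation}\label{inverse}
Z=\Omega_A^{-1}(F-\Gamma).
\end{equation}
In particular, $\Theta$ is one to one.

\smallskip\noindent\textbf{Part 2.} Let $A\in\sP(c)$, and write
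$\sigma_A(z)=I-\Sigma z$ and $\Omega=\Omega_A$. The function $W=A^{-1}\sigma_A$ is
analytic on the closed disk, $W(0)=I$, and $\Phi_A=W\Omega W^\sim$. Comparing
constant Fourier coefficients we obtain
\[
I=\sum_{k\geq0}W_k\Omega W_k^\top\geq\Omega .
\]
So $V=\Omega^{-1}\geq I$. The matrix $Z=V\Sigma V^{-1}$ is stable, and
\eqref{pair2} holds. By the uniqueness in Proposition \ref{prop:ric}, we have
$A=\Theta(I-Zz)$. Thus $\Theta$ is onto.

\smallskip\noindent\textbf{Part 3.} The map $\Theta$ is real analytic because $V$
is. By \eqref{inverse} it remains to show that $\Omega_A$ is real analytic in $A$.
This matrix is the unique positive definite solution of
$\Omega+N\Omega^{-1}N^\top=D+NN^\top$ for which $\Sigma=N\Omega^{-1}$ is stable.
The derivative of the left side with respect to $\Omega$ is the invertible map
$X\mapsto X-\Sigma X\Sigma^\top$. Positive definiteness and stability are open
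conditions, so the implicit function theorem applies. \epr

\section{Gram determinants of bilinear forms}\label{sec:gram}

Let $\tau$ be a bilinear form on a finite dimensional real space $\sV$. Write
$\tau=s+k$, with $s$ symmetric and $k$ skew-symmetric, and let $m\geq2$. We call
$(\alpha,\bb)\in\sV\times\sV^{m-1}$ a \emph{singular tuple} for $\tau$ if
\begin{itemize}
\item[(a)] $s(\alpha,q)=0$ for all $q\in\sV$;
\item[(b)] the functional $\tau(\alpha,\cdot)=k(\alpha,\cdot)$ is not zero, but it
vanishes on the members of $\bb$;
\item[(c)] the matrices $\tau(\bb,\bb)$ and $s(\bb,\bb)$ are invertible.
\end{itemize}
The first row and the first column of the Gram matrix of a singular tuple are
zero. The next lemma describes the Gram determinant
\[
g(p,\bq)=\det\begin{bmatrix}\tau(p,p)&\tau(p,\bq)\\
\tau(\bq,p)&\tau(\bq,\bq)\end{bmatrix}
\]
near such a tuple.

\begin{lemma}\label{lem:normal}
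Let $(\alpha,\bb)$ be a singular tuple. There are smooth local coordinates
$(u,v,w)\in\BR^i\times\BR^j\times\BR^h$ on $\sV^m$, centered at $(\alpha,\bb)$,
such that $i+j\geq1$ and $g=\|u\|^2-\|v\|^2$.
\end{lemma}

\bpr For $(p,\bq)$ near $(\alpha,\bb)$ put
\[
p'=p-s(p,\bq)s(\bq,\bq)^{-1}\bq,\qquad l=k(p',\bq)\in\BR^{m-1}.
\]
Replacing $p$ by $p'$ does not change $g$. Since $s(p',\bq)=0$, we have
$\tau(p',\bq)=l$ and $\tau(\bq,p')=-l^\top$. Hence
\begin{equation}\label{schur}
g=\det\tau(\bq,\bq)\,\big(s(p',p')+l\,\tau(\bq,\bq)^{-1}l^\top\big).
\end{equation}

Let $\sN$ be the radical of $s$. By (c) we can choose a subspace $\sW$,
$s$-orthogonal to $\bb$, such that $\sV=\sN\oplus\spn\bb\oplus\sW$. The form $s$ is
nondegenerate on $\sW$. The direct sum decomposition remains valid when $\bb$ is
replaced by a nearby $\bq$. Write accordingly
\[
p=\nu+t\bq+\xi,\qquad \nu\in\sN,\quad t\in\BR^{m-1},\quad\xi\in\sW .
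\]
Then $(\nu,t,\xi,\bq)$ are smooth local coordinates, and by (a) our tuple is the
point $(\alpha,0,0,\bb)$. In these coordinates
\[
s(p',p')=s(\xi,\xi)-s(\xi,\bq)s(\bq,\bq)^{-1}s(\bq,\xi).
\]
This is a quadratic form in $\xi$ which depends smoothly on $\bq$ and is
nondegenerate for $\bq=\bb$.

On the submanifold where $(\nu,t,\xi)=(\alpha,0,0)$ we have $l=k(\alpha,\bq)$. By
(b) this is a surjective linear function of $\bq$ that vanishes at $\bb$. It
follows that $y=(\xi,l)$ is part of a coordinate system $x=(y,w)$ centered at
$(\alpha,\bb)$. Regard $y$ as a column. By \eqref{schur} we have $g=y^\top H(x)y$
with $H$ smooth and symmetric. The matrix $H(0)$ is invertible, because the
symmetric part of $\tau(\bb,\bb)^{-1}$ is the invertible matrix
\[
\tau(\bb,\bb)^{-1}s(\bb,\bb)\big(\tau(\bb,\bb)^{-1}\big)^\top .
\]

We finish as in the proof of the Morse lemma. Near $x=0$ the binomial series
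defines $R(x)=(H(0)^{-1}H(x))^{1/2}$, and $H(x)=R(x)^\top H(0)R(x)$. Replace $y$ by
$R(x)y$ and diagonalize $H(0)$. This gives the stated form, with
$i+j=\dim\sW+m-1\geq1$. \epr

We apply the lemma to the space $\sV$ of real $1\times m$ polynomials of degree at
most $n$. Given a data set $c$ and $z\neq0$, define
\begin{equation}\label{tau}
\tau_z(p,q)=\widehat p(z)\,q(1/z)^\top+p(z)\,\widehat q(1/z)^\top,\qquad p,q\in\sV .
\end{equation}
Then $\tau_z(q,p)=\tau_{1/z}(p,q)$. By \eqref{Psi}, the matrix $\Psi_A(z)$ is the
Gram matrix of the rows of $A$ with respect to $\tau_z$.

\begin{proposition}\label{prop:obstr}
Let $\widetilde A$ be an unnormalized model with a simple real spectral zero
$\zeta\neq0$. Assume that the rows of $\widetilde A$ form a singular tuple for
$\tau_\zeta$. Then the model $A=\widetilde A(0)^{-1}\widetilde A$ has properties
\textup{(ii)} and \textup{(iii)} of Theorem \textup{\ref{thm:two}}.
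\end{proposition}

\bpr Regard $\zeta(\cdot)$ as a function of the unnormalized models $B$ near
$\widetilde A$, and put $g(B)=\det\Psi_B(\zeta)$. Since the zero is simple,
\begin{equation}\label{sign}
g(B)=(\zeta-\zeta(B))\,\eta(B),
\end{equation}
where $\eta$ is smooth and $\eta(\widetilde A)\neq0$. By Lemma \ref{lem:normal} the
differential of $g$ vanishes at $\widetilde A$. Hence $\zeta(\cdot)$ has a critical
point at $A$.

Suppose that $\zeta(\cdot)$ is a local coordinate at $A$. Then it is also a local
coordinate on $GL_m(\BR)\times\sP(c)$ at $\widetilde A$. In the corresponding chart
take a small ball centered at the image of $\widetilde A$, and let $O$ be its
inverse image. We may assume that $\eta$ has constant sign on $O$ and that $O$ lies
in the domain of the coordinates $(u,v,w)$ of Lemma \ref{lem:normal}. By
\eqref{sign}, both
\[
O_+=O\cap\{g>0\}\quad\mbox{and}\quad O_-=O\cap\{g<0\}
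\]
are homeomorphic to open half balls. So they are nonempty and contractible. As $O_+$
is nonempty, $i\geq1$. For small $\delta>0$ the map $\theta\mapsto(\delta\theta,0,0)$
sends the sphere $S^{i-1}$ into $O_+$, and $(u,v,w)\mapsto u/\|u\|$ sends $O_+$ back
to $S^{i-1}$. The composition is the identity. Thus $S^{i-1}$ is a retract of a
contractible space, which is false for every $i\geq1$. This proves (ii).

Next suppose that a map $\kappa$ as in (iii) exists. By invariance of domain
\cite[Theorem 2B.3]{H02}, it maps an open neighborhood of $A$ homeomorphically onto
an open subset of $\sS$. Put $\sigma^\circ=\kappa(A)$. The polynomial
$z^{nm}\det\sigma^\circ(1/z)$ has the simple root $\zeta$. This root continues to a
smooth function $\chi$ of $\sigma$ near $\sigma^\circ$, and $\chi\circ\kappa=\zeta(\cdot)$
near $A$. On the curve $\sigma(z)=\sigma^\circ(tz)$ the value of $\chi$ is $t\zeta$. So
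$\chi$ has nonzero differential at $\sigma^\circ$ and is a local coordinate there. Then
$\zeta(\cdot)$ is a local coordinate at $A$, contrary to (ii). \epr

\section{The obstruction for two or more lags}\label{sec:two}
In this section $m,n\geq2$. We prove Theorem \ref{thm:two}, except for its last
sentence, and we deduce Theorem \ref{main}.

Consider data of the form $c=(C,0,\ldots,0)$, and put $\Phi(z)=I+Cz+C^\top z^{-1}$. If
$\Phi$ is positive definite on $\BT$, then $c$ is a data set. For these data
\begin{equation}\label{hat}
\widehat p=pf-z^{n+1}p_nC,
\end{equation}
and hence
\begin{equation}\label{tauMA}
\tau_z(p,q)=\big(p(z)\Phi(z)-z^{n+1}p_nC\big)q(1/z)^\top-z^{-n-1}p(z)C^\top q_n^\top .
\end{equation}
For real $\zeta\neq0$ the symmetric part $s$ of $\tau_\zeta$ equals
$\frac12(\tau_\zeta+\tau_{1/\zeta})$. Thus
\begin{equation}\label{sMA}
\begin{split}
2s(p,q)={}&\big(p(\zeta)\Phi(\zeta)-\zeta^{n+1}p_nC\big)\,q(1/\zeta)^\top\\
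&+\big(p(1/\zeta)\Phi(1/\zeta)-\zeta^{-n-1}p_nC\big)\,q(\zeta)^\top\\
&-\big(\zeta^{-n-1}p(\zeta)+\zeta^{n+1}p(1/\zeta)\big)\,C^\top q_n^\top .
\end{split}
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:two} (construction).} The argument
has four parts.

\smallskip\noindent\textbf{Part 1.} We define the data and the model. Fix
$0<\gamma<\frac12$. Let $\zeta\in(-1,0)$ be the zero of $\phi(z)=1+\gamma(z+z^{-1})$ in
the disk, and put $\mu=(\zeta-\zeta^{-1})^{-1}$. For $\ep\geq0$ let
\[
C=\begin{bmatrix}\gamma&\mu\ep\\-\mu\ep&\ep\end{bmatrix}\oplus\ep I_{m-2},
\qquad
\omega=\frac{\mu\ep\,e_1+\gamma\,e_2}{\gamma+\mu^2\ep}.
\]
For small $\ep$ the function $\Phi$ is positive definite on $\BT$. By choosing first
$\gamma$ and then $\ep$ we can make $\|C\|$ as small as we wish. Direct multiplication
gives
\begin{equation}\label{rel}
\omega C=\ep e_2,\qquad e_1\Phi(\zeta)=\ep e_2,\qquad e_1\Phi(1/\zeta)=-\ep e_2 .
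\end{equation}

Let $a$ be the scalar polynomial of degree at most one with
\[
a(\zeta)=\zeta^{n+1},\qquad a(1/\zeta)=-\zeta^{-n-1},
\]
and put $r(z)=z^{n-2}(z-\zeta)(z-1/\zeta)$. The two prescribed values of $a$ have
opposite signs. So $a$ has degree one, and its root $z_0$ lies strictly between $1/\zeta$
and $\zeta$. In particular $r(z_0)\neq0$. Put
\[
\theta=-1/r(z_0),\qquad d=(1+\theta r)/a,\qquad \rho(z)=1+\tfrac12|\zeta|^nz^n .
\]
Then $d$ is a polynomial of degree exactly $n-1$, and
\begin{equation}\label{bezout}
ad-r\theta=1 .
\end{equation}
Let $\widetilde A$ be the polynomial whose rows are
\[
\alpha=a\,e_1+r\,\omega,\qquad \beta=\theta\,e_1+d\,e_2,\qquad
\rho\,e_3,\ \ldots,\ \rho\,e_m ,
\]
and let $\bb$ be the tuple of its last $m-1$ rows. Since $n\geq2$, the rows of the leading
coefficient $\widetilde A_n$ are
\begin{equation}\label{lead}
\omega,\quad 0,\quad \tfrac12|\zeta|^ne_3,\ \ldots,\ \tfrac12|\zeta|^ne_m .
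\end{equation}

\smallskip\noindent\textbf{Part 2.} We check conditions (a) and (b) for $\tau_\zeta$, for
every $\ep\geq0$. We have
\[
\alpha(\zeta)=\zeta^{n+1}e_1,\qquad \alpha(1/\zeta)=-\zeta^{-n-1}e_1,\qquad \alpha_n=\omega .
\]
By \eqref{rel} all three brackets in \eqref{sMA} vanish for $p=\alpha$. This is (a). Formula
\eqref{tauMA} reduces to
\[
\tau_\zeta(\alpha,q)=-q_n(\gamma e_1-\mu\ep\,e_2)^\top .
\]
This functional is not zero, and by \eqref{lead} it vanishes on $\bb$. So (b) holds. It
follows that the first row of $\Psi_{\widetilde A}(\zeta)$ is zero, and hence
$\det\Psi_{\widetilde A}(\zeta)=0$.

\smallskip\noindent\textbf{Part 3.} The remaining hypotheses of Proposition
\ref{prop:obstr} are open conditions, and we verify them for $\ep=0$. In this case
$\omega=e_2$ and $\Phi=\diag(\phi,1,\ldots,1)$. By \eqref{bezout},
$\det\widetilde A=\rho^{m-2}$, which has no zeros for $|z|\leq1/|\zeta|$. By \eqref{lead},
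$\widetilde A_nC=0$. So \eqref{tauMA} gives
\[
\Psi_{\widetilde A}=\widetilde A\,\Phi\,\widetilde A^\sim,\qquad
\det\Psi_{\widetilde A}(z)=\phi(z)\,\rho(z)^{m-2}\rho(1/z)^{m-2}.
\]
Thus $\widetilde A$ is an unnormalized model, and the derivative of
$\det\Psi_{\widetilde A}$ at $\zeta$ is not zero. From \eqref{bezout} we also get
$d(\zeta)d(1/\zeta)=\big(a(\zeta)a(1/\zeta)\big)^{-1}=-1$. As $\phi(\zeta)=0$, it follows that
\[
\tau_\zeta(\bb,\bb)=s(\bb,\bb)=(-1)\oplus\rho(\zeta)\rho(1/\zeta)I_{m-2},
\]
which is invertible. This is (c).

Now fix $\ep$ with $0<\ep<\gamma$, so small that these properties persist. Then
$\widetilde A$ is an unnormalized model, $\zeta$ is a simple spectral zero of it by Part 2,
and its rows form a singular tuple for $\tau_\zeta$. Proposition \ref{prop:obstr} gives (ii)
and (iii) for $A=\widetilde A(0)^{-1}\widetilde A$.

\smallskip\noindent\textbf{Part 4.} We show that $\widetilde A$ is minimal. Since $\ep>0$,
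the matrix $C$ is invertible. By \eqref{lead}, a complex row $x$ with $x\widetilde A_n=0$ is a
multiple of $e_2$.

Suppose that $x\neq0$ annihilates both $\widetilde A$ and its associated polynomial
\eqref{hat} at a point $z\in\BC$. Then $z\neq0$, because $\widetilde A(0)$ is invertible. So
\eqref{hat} gives $x\widetilde A_n=0$, and hence $\beta(z)=0$. This is impossible, since
$\theta\neq0$.

Suppose that $x\neq0$ annihilates the two leading coefficients $\widetilde A_n$ and
$\frac12\widetilde A_n+\widetilde A_{n-1}C$. Then $x$ is again a multiple of $e_2$, and
$\beta_{n-1}=0$. This is impossible, since $d$ has degree $n-1$.

Thus $A$ is minimal, and so are all nearby models. Lemma \ref{lem:min} gives (i). \epr

\noindent\textbf{Proof of Theorem \ref{main}.} For $m=1$ a parameterization is provided by
\cite{BLGM95}. For $n=1$ it is provided by Theorem \ref{thm:one}, since \eqref{conj} implies
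\eqref{iso}. Let $m,n\geq2$, and take the data set just constructed. If $\Theta$ were a
parameterization by spectral zeros, its inverse would be continuous by invariance of domain.
Then $\kappa=\Theta^{-1}$ would contradict property (iii). \epr

\section{Perturbation of the data}\label{sec:pert}

It remains to prove the last sentence of Theorem \ref{thm:two}. Let $n=2$, and keep the
notation of the previous section, with $0<\ep<\gamma$ fixed as there.

\begin{lemma}\label{lem:rad}
The radical of $s$ is spanned by $\alpha$, and the derivative of
$x\mapsto\tau_x(\alpha,\alpha)$ at $x=\zeta$ is not zero.
\end{lemma}

\bpr Since $n=2$, the map $q\mapsto(q(\zeta),q(1/\zeta),q_2)$ is a bijection from $\sV$ onto
$\BR^{3m}$. As $C$ is invertible, $p$ belongs to the radical if and only if the three brackets
in \eqref{sMA} vanish. This means that for some row $w$
\[
p(\zeta)=\zeta^3w,\qquad p(1/\zeta)=-\zeta^{-3}w,\qquad
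p_2C=w\Phi(\zeta)=-w\Phi(1/\zeta).
\]
The row $w$ determines $p$, and it is annihilated by
\[
\Phi(\zeta)+\Phi(1/\zeta)=2I-\gamma^{-1}(C+C^\top)
=2\diag\big(0,\,1-\ep/\gamma,\,\ldots,\,1-\ep/\gamma\big).
\]
Hence $w$ is a multiple of $e_1$, and the radical is one-dimensional.

The first row and the first column of $\Psi_{\widetilde A}(\zeta)$ vanish. Therefore
\[
\frac{d}{dx}\det\Psi_{\widetilde A}(x)\Big|_{x=\zeta}
=\det\tau_\zeta(\bb,\bb)\cdot\frac{d}{dx}\tau_x(\alpha,\alpha)\Big|_{x=\zeta}.
\]
The left side is not zero, because $\zeta$ is a simple zero. \epr

\noindent\textbf{Proof of Theorem \ref{thm:two} (the case $n=2$).} Fix an inner product on
$\sV$. For data $c'$ near $c$ and real $x$ near $\zeta$, let $\tau'_x$ be the form \eqref{tau}
built from $c'$, and let $S(c',x)$ be the symmetric operator that represents its symmetric
part. By Lemma \ref{lem:rad}, zero is a simple eigenvalue of $S(c,\zeta)$, with eigenvector
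$\alpha$. It continues to a smooth eigenvalue $\lambda(c',x)$ with a smooth eigenvector, and
\[
\frac{\partial\lambda}{\partial x}(c,\zeta)
=\|\alpha\|^{-2}\,\frac{d}{dx}\tau_x(\alpha,\alpha)\Big|_{x=\zeta}\neq0 .
\]
By the implicit function theorem there are $\zeta'$ and $\alpha'$, tending to $\zeta$ and
$\alpha$ as $c'\to c$, such that $\alpha'$ satisfies (a) for $\tau'_{\zeta'}$. The functional
$\tau'_{\zeta'}(\alpha',\cdot)$ tends to the nonzero functional $\tau_\zeta(\alpha,\cdot)$.
Project the members of $\bb$ orthogonally onto its kernel. This gives a tuple $\bb'$ which
tends to $\bb$ and satisfies (b).

Let $\widetilde A'$ be the polynomial with rows $\alpha'$ and $\bb'$. For $c'$ close to $c$,
continuity shows that $\widetilde A'$ is a minimal unnormalized model for $c'$ and that (c)
holds. By (a) and (b), $\zeta'$ is a spectral zero of $\widetilde A'$, and by continuity it is
simple. Lemma \ref{lem:min} and Proposition \ref{prop:obstr} now give (i), (ii) and (iii). \epr

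For $n\geq3$ the map in the first line of the proof of Lemma \ref{lem:rad} has a kernel, and
this perturbation argument does not apply. We do not know whether, for such $n$, the data sets
without a parameterization by spectral zeros contain an open set.

\begin{thebibliography}{99}

\bibitem{BLN03} A. Blomqvist, A. Lindquist and R. Nagamune, Matrix-valued Nevanlinna--Pick
interpolation with complexity constraint: an optimization approach, \emph{IEEE Trans. Automat.
Control} \textbf{48} (2003), 2172--2190.

\bibitem{BGL98} C.I. Byrnes, S.V. Gusev and A. Lindquist, A convex optimization approach to the
rational covariance extension problem, \emph{SIAM J. Control Optim.} \textbf{37} (1998), 211--229.

\bibitem{BL97} C.I. Byrnes and A. Lindquist, On the partial stochastic realization problem,
\emph{IEEE Trans. Automat. Control} \textbf{42} (1997), 1049--1070.

\bibitem{BLGM95} C.I. Byrnes, A. Lindquist, S.V. Gusev and A.S. Matveev, A complete
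parameterization of all positive rational extensions of a covariance sequence, \emph{IEEE Trans.
Automat. Control} \textbf{40} (1995), 1841--1857.

\bibitem{CL22} Y. Cui and A. Lindquist, The covariance extension equation: a Riccati-type approach
to analytic interpolation, \emph{IEEE Trans. Automat. Control} \textbf{67} (2022); arXiv:2010.07081.

\bibitem{DH01} T. Damm and D. Hinrichsen, Newton's method for a rational matrix equation occurring
in stochastic control, \emph{Linear Algebra Appl.} \textbf{332--334} (2001), 81--109.

\bibitem{FPZ10} A. Ferrante, M. Pavon and M. Zorzi, Application of a global inverse function theorem
of Byrnes and Lindquist to a multivariable moment problem with complexity constraint, in:
\emph{Three Decades of Progress in Control Sciences}, Springer, Berlin, 2010, pp. 153--167.

\bibitem{G83} T.T. Georgiou, \emph{Partial realization of covariance sequences}, Ph.D. thesis,
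University of Florida, 1983.

\bibitem{G87} T.T. Georgiou, Realization of power spectra from partial covariance sequences,
\emph{IEEE Trans. Acoust. Speech Signal Process.} \textbf{35} (1987), 438--449.

\bibitem{G06} T.T. Georgiou, Relative entropy and the multivariable multidimensional moment problem,
\emph{IEEE Trans. Inform. Theory} \textbf{52} (2006), 1052--1066.

\bibitem{H02} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Ka80} T. Kailath, \emph{Linear Systems}, Prentice-Hall, Englewood Cliffs, NJ, 1980.

\bibitem{K82} R.E. Kalman, Realization of covariance sequences, in: \emph{Toeplitz Centennial},
Birkh\"auser, Basel, 1982, pp. 331--342.

\bibitem{RR85} M. Rosenblum and J. Rovnyak, \emph{Hardy Classes and Operator Theory}, Oxford
University Press, New York, 1985.

\bibitem{S65} H. Schneider, Positive operators and an inertia theorem, \emph{Numer. Math.}
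\textbf{7} (1965), 11--17.

\bibitem{TG10} M.S. Takyar and T.T. Georgiou, Analytic interpolation with a degree constraint for
matrix-valued functions, \emph{IEEE Trans. Automat. Control} \textbf{55} (2010), 1075--1088.

\bibitem{W68} W.M. Wonham, On a matrix Riccati equation of stochastic control, \emph{SIAM J. Control}
\textbf{6} (1968), 681--697.

\bibitem{Z19} B. Zhu, On the uniqueness result of Theorem 6 in ``Relative entropy and the
multivariable multidimensional moment problem'', \emph{IEEE Trans. Inform. Theory} \textbf{65} (2019);
arXiv:1805.12060.

\bibitem{ZB19} B. Zhu and G. Baggio, On the existence of a solution to a spectral estimation problem
\`a la Byrnes--Georgiou--Lindquist, \emph{IEEE Trans. Automat. Control} \textbf{64} (2019);
arXiv:1709.09012.

\end{thebibliography}

\end{document}
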